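\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pol}{\mathcal{P}}

\title{On the Degrees of Freedom Region of the Finite State Compound MIMO Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degrees of freedom (DoF) region of the finite state compound MIMO broadcast channel with generic states. The numbers of users, transmit antennas, receive antennas and states are all arbitrary, and the channel may be real or complex. In prior work, Gou, Jafar and Wang, and Maddah-Ali, showed that $K$ single antenna users and $M$ transmit antennas have a total of $\frac{MK}{M+K-1}$ DoF when every user has at least $M$ states. With fewer states and three or more users, only special cases were solved. First, we show that the region is always a polytope, described by the dimensions of certain tuples of subspaces of the transmit space. Second, for single antenna users with $J$ states each, we show that the total number of DoF is $\frac{MK}{M+K-\gamma}$ for every $M$, $K$ and $J$, where $\gamma$ is $\min(M/J,K)$ rounded up to an explicit set that depends only on $K$. The outer bound extracts a chain of subspaces from the entropies of an arbitrary code. The achievable scheme converts such a chain into an alignment of polynomial signals.
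\end{abstract}

\section{Introduction}
The DoF of a broadcast channel (BC) depend sharply on what the transmitter knows. With perfect channel state information at the transmitter (CSIT), $M$ antennas deliver $\min(M,K)$ DoF to $K$ single antenna users. If the channel coefficients have a bounded joint density over time, the DoF collapse to one. This was conjectured by Lapidoth, Shamai and Wigger \cite{LSW} and proved by Davoodi and Jafar \cite{DJ}. The finite state compound BC of Weingarten, Shamai and Kramer \cite{WSK} lies between these extremes. The channel of user $k$ is constant, and the transmitter knows only that it is one of $J_k$ given states.

Weingarten et al. found outer bounds for two users and conjectured that the DoF tend to one as the number of states grows. Gou, Jafar and Wang \cite{GJW} disproved the conjecture. In the real setting they found the total DoF for two single antenna users, and showed that $K$ such users have $\frac{MK}{M+K-1}$ DoF if $J_k\ge M$ for all $k$. Maddah-Ali \cite{MA} obtained this value independently, extended it to the complex setting, and solved the case of $K=M$ users in which one has at least $M$ states and the others have one. The value $\frac{MK}{M+K-1}$ is achieved without any cooperation among the transmit antennas, as in an $X$ network.

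These results leave open the passage from one state to $M$ states. In that range zero forcing can protect some users but not all, and it has to be combined with interference alignment. Joudeh and Clerckx \cite{JC} found the DoF of linear beamforming and of rate splitting for the equivalent multigroup multicast problem. To our knowledge the optimal DoF were not known even for three users with three states each and four transmit antennas. There, zero forcing and the $X$ network scheme both give 2 DoF. The answer turns out to be $\frac{24}{11}$.

Our main contribution is the entire DoF region, for all numbers of users and states and for multiple antenna receivers. It holds for every channel whose coefficients are algebraically independent. For single antenna receivers with equal numbers of states it gives the total DoF in closed form.

Several earlier ideas enter the proofs. The outer bound uses the filtration method of Harder and Narasimhan \cite{HN}, applied to an entropy function. It is related to the subspace criteria for Brascamp--Lieb inequalities \cite{BCCT}. The achievable scheme carries messages at the poles of a rational function and collects interference in its polynomial part, as cross subspace alignment \cite{JSJ} does for private information retrieval. We reach the Gaussian channel through the monomial constellations of \cite{CJ,MGMK} and a superposition of discrete inputs in the spirit of \cite{WSV}. The exceptional ratios in our closed form are classical in the theory of sums of projections \cite{KRS}. Sun \cite{Sun} recently used the same geometry of generic subspaces to find the capacity of symmetric distributed linear computation.

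Section \ref{sec:mimo} gives the model, the main theorem and the ideas of its proof. Section \ref{sec:miso} evaluates the region for single antenna receivers, and Section \ref{sec:conc} concludes. The longer proofs are in the Appendix.

\section{Compound MIMO Broadcast Channel}\label{sec:mimo}
The transmitter has $M$ antennas. User $k\in\{1,\ldots,K\}$ has $N_k$ antennas and $J_k$ possible states. In state $j$ it receives
\[
y_{kj}=H_{kj}x+z_{kj},
\]
where $H_{kj}$ is a constant $N_k\times M$ matrix, the input has average power at most $P$, and $z_{kj}$ is white Gaussian noise of unit variance. Each receiver knows its state, while the transmitter knows only the list of matrices. The messages $W_1,\ldots,W_K$ are independent and uniform. A rate tuple is achievable if every user can decode its own message with vanishing error probability in each of its states.

In the complex setting, the DoF region $\mathcal D$ is the closure of the set of tuples $d=(d_1,\ldots,d_K)$ for which there are achievable rates with $R_k(P)/\log P\to d_k$. In the real setting $\log P$ is replaced by $\frac12\log P$. We call the channel \emph{generic} if the entries of all the $H_{kj}$ are algebraically independent over $\Q$. This holds almost surely when they are drawn from a joint density.

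\medskip
\noindent{\it Remark:} Two uses of a real channel form one use of the complex channel with the same matrices. Conversely, a real code can be run on both the real and the imaginary part of that complex channel. The two channels therefore have the same DoF region. From now on we work over $\C$, where real matrices are a special case.

\subsection{Degrees of Freedom of the Compound MIMO BC}
\begin{definition}
A \emph{layer} is a tuple of subspaces $(V,V_1,\ldots,V_K)$ of $\C^M$ with $V_k\subseteq V$ for all $k$.
\end{definition}
One may think of $V$ as the transmit directions in use, and of $V_k$ as those that remain uncertain once $W_k$ is known.

\begin{theorem}\label{thm:main}
For every generic compound MIMO BC, real or complex, a nonnegative tuple $d$ lies in $\mathcal D$ if and only if there is a finitely supported probability distribution on layers such that
\begin{align}
\E\dim V&\ge d_1+\cdots+d_K,\label{eq:a}\\
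\E\dim (V/V_k)&\le d_k &&\text{for all }k,\label{eq:b}\\
\E\dim (H_{kj}V_k)&\le N_k-d_k &&\text{for all }k,j.\label{eq:c}
\end{align}
The ``only if'' part holds for arbitrary channel matrices.
\end{theorem}

The conditions say that the input carries all the messages, that revealing $W_k$ removes at most $d_k$ dimensions, and that what remains leaves $d_k$ dimensions free in each state of user $k$. The distribution is not ordinary time sharing, because a single layer need not support any scheme by itself.

Only finitely many tuples of dimensions occur in \eqref{eq:a}--\eqref{eq:c}, so $\mathcal D$ is a rational polytope. Any two generic channels of the same size are related by a field automorphism of $\C$, which preserves dimensions. Hence $\mathcal D$ depends only on $M$ and the pairs $(N_k,J_k)$. The possible dimensions can be listed by Schofield's recursion for general quiver representations \cite{Sch}, although our proofs do not need it.

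The outer bound is proved in Appendix \ref{app:outer}. Given a code, let $g(V)$ be the normalized entropy of the input given its value modulo $V$. For $0<s<1$, let $V(s)$ maximize $g(V)-s\dim V$, and define $V_k(s)$ in the same way after conditioning on $W_k$. With $s$ uniformly distributed, these layers satisfy \eqref{eq:a}--\eqref{eq:c}.

\subsection{Interference Alignment in Polynomial Dimensions}
We illustrate the achievable scheme on the known case $M=K=2$ with single antenna users and any number of states. Let $G_1(t),G_2(t)$ be generic $2\times2$ matrices of degree one in $t$, and let $\theta$ be a generic number. Write each state as
\[
H_{kj}=E_{kj}\,G_k(\theta)^{-1}.
\]
The row vectors $E_{kj}$ and the coefficients of the $G_k$ generate a field $F$ over which $\theta$ is transcendental. The transmitter sends $x(\theta)$, where $x(t)=x_0+x_1t$ holds four symbols of $F$. After multiplying by $\det G_k(\theta)$, user $k$ sees the value at $\theta$ of
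\[
E_{kj}\,\mathrm{adj}\,G_k(t)\;x(t).
\]
This polynomial has three coefficients. It vanishes only if $x=G_kz$ for a constant vector $z$. So in every state, user $k$ learns the class of $x$ modulo $G_kF^2$, which amounts to two symbols. The two users' classes can be prescribed independently. Four symbols are thus delivered in three dimensions over $F$, for a total of $\frac43$ DoF.

The general scheme, in Appendix \ref{app:ach}, has the same form. We arrange $n$ layers into a decreasing chain. A transmit direction that lies in $s$ of the spaces $V$ carries a polynomial with $s$ coefficients, and the chain of the $V_k$ sets the degrees of $G_k$. The main work is to show that the messages can be prescribed independently and that $n$ dimensions suffice at each receive antenna.

\section{Compound MISO Broadcast Channel}\label{sec:miso}
Now let $N_k=1$ for all $k$. Write $L_k$ for the $J_k\times M$ matrix whose rows are the states of user $k$. The subspaces $V_k$ can then be eliminated.

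\begin{theorem}\label{thm:miso}
For the generic compound MISO BC, $\mathcal D$ is the set of $d\in[0,1]^K$ for which there is a step function $V(s)$, with values in the subspaces of $\C^M$, such that
\begin{equation}\label{eq:miso}
\int_0^1\dim V(s)\,ds\ge\sum_k d_k,\qquad
\int_{1-d_k}^1\dim L_kV(s)\,ds\le d_k\quad\text{for all }k.
\end{equation}
\end{theorem}
\proof Given $V(s)$, put $V_k(s)=V(s)$ for $s\le1-d_k$ and $V_k(s)=V(s)\cap\ker L_k$ otherwise. With $s$ uniform, these layers satisfy \eqref{eq:a}--\eqref{eq:c}.

Conversely, the layers built in Appendix \ref{app:outer} decrease with $s$. So $\dim H_{kj}V_k(s)$ is nonincreasing and takes values in $\{0,1\}$. By \eqref{eq:c} it vanishes for $s>1-d_k$. For such $s$ we have $\dim L_kV(s)\le\dim (V(s)/V_k(s))$, and \eqref{eq:miso} follows from \eqref{eq:a} and \eqref{eq:b}. \hfill\QED

\subsection*{Case 1: $J_k=1$ or $J_k\ge M$ for each $k$}
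\begin{corollary}\label{cor:hybrid}
Suppose that each user has either one state or at least $M$ states. Let $\delta$ be the largest $d_k$ among users with $J_k\ge M$, with $\delta=0$ if there are none. Then
\[
\mathcal D=\Big\{d\in[0,1]^K:\ \sum_k d_k+(M-1)\delta\le M\Big\}.
\]
\end{corollary}
\proof If $J_k\ge M$ then $L_k$ is injective, so \eqref{eq:miso} gives $\sum_l d_l\le M(1-d_k)+d_k$. It also gives $\sum_l d_l\le M$. Conversely, take $V(s)=\C^M$ for $s\le1-\delta$ and a fixed line for $s>1-\delta$. \hfill\QED

\medskip
This contains the value $\frac{MK}{M+K-1}$ of \cite{GJW,MA} and the value $M-1+\frac1M$ of \cite{MA}.

\subsection*{Case 2: $J_1=\cdots=J_K=J$}
Define $\rho_0=0$ and $\rho_{i+1}=K/(K-\rho_i)$ for as long as $\rho_i<K$. Let
\[
\Sigma_K=\{\rho_i\}_i\ \cup\ \{K-\rho_i\}_i\ \cup\ \{\rho:\rho^2\le K(\rho-1)\}.
\]
For example, $\Sigma_2=\{0,1,2\}$ and $\Sigma_3=\{0,1,\frac32,2,3\}$. For $K\ge4$ the last set is a closed interval, a single point when $K=4$, and the two sequences converge to its endpoints.

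\begin{theorem}\label{thm:sym}
For the generic compound MISO BC with $M$ transmit antennas, $K$ users and $J$ states per user, the exact number of total DoF is
\[
\frac{MK}{M+K-\gamma},
\]
where $\gamma$ is the least element of $\Sigma_K$ that is at least $\min(M/J,K)$.
\end{theorem}

The proof is in Appendix \ref{app:sym}. For $J\ge M$ we get $\gamma=1$ and recover the theorem of \cite{GJW,MA}. If $M^2\le KJ(M-J)$, or if $M/J$ is an integer not exceeding $K$, then $\gamma=M/J$ and the total DoF are
\[
\frac{JMK}{JK+(J-1)M}.
\]
In particular, this formula holds for every $J<M$ once there are enough users.

For $M=4$ and $K=3$, the total DoF are $3$, $\frac{12}5$, $\frac{24}{11}$ and $2$ when $J=1$, $2$, $3$ and $J\ge4$, respectively. For $J=3$ the kernels of $L_1,L_2,L_3$ span a three dimensional space $V_0$, of which each user hears two dimensions. Taking $V(s)=\C^4$ on an interval of length $\frac3{11}$, then $V_0$ on an interval of length $\frac4{11}$, and then $0$, gives each user $\frac8{11}$ DoF.

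\section{Conclusion}\label{sec:conc}
Theorem \ref{thm:main} settles the DoF region of the generic finite state compound BC. For single antenna users with $J$ states each, the benefit of joint transmit processing is measured by the single number $\gamma$. It equals $K$ when zero forcing serves every user, and it falls to $1$, the $X$ network value, when $J$ reaches $M$.

Two questions lie outside our results. For states that satisfy algebraic relations, the outer bound remains valid, but we do not determine the region. We also do not treat a constant state chosen from a continuum, a model that the density assumption of \cite{DJ} excludes as well.

\appendix
\section{Proof of Theorem \ref{thm:main}: Outer Bound}\label{app:outer}
The region described by \eqref{eq:a}--\eqref{eq:c} is closed, so it suffices to consider achievable rates with $R_k(P)/\log P\to d_k$. For each integer $P$ choose a code, of length $T=T(P)$, with rates within one bit of $R_k(P)$ and error probability at most $1/P$. Let $X$ be its $M\times T$ codeword. Put $\tilde X=X+Z$, where $Z$ has independent Gaussian entries of a small fixed variance. If this variance is small enough, each receiver's output is a degraded version of $H_{kj}\tilde X$. So $W_k$ can be decoded from $H_{kj}\tilde X$.

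For each subspace $V\subseteq\C^M$ fix a matrix $A_V$ of full row rank with kernel $V$. Taking limits along a fixed nonprincipal ultrafilter, define
\[
g(V)=\lim_P\frac{h(\tilde X)-h(A_V\tilde X)}{T\log P},\qquad
g_k(V)=\lim_P\frac{h(\tilde X|W_k)-h(A_V\tilde X|W_k)}{T\log P}.
\]
Another choice of $A_V$ changes the numerators by a constant times $T$ and does not affect the limits. These functions have three properties.

\begin{enumerate}
\item We have $g(0)=0$, and $0\le g(V')-g(V)\le\dim V'-\dim V$ for $V\subseteq V'$. For all $V,V'$,
\[
g(V+V')+g(V\cap V')\ge g(V)+g(V').
\]
The same holds for $g_k$. Indeed, each additional row of $A_V\tilde X$ has conditional entropy between $-O(T)$ and $T\log P+O(T)$. The last inequality is the submodularity of entropy, in a basis adapted to both subspaces.
\item The function $g-g_k$ is nondecreasing in $V$, because it is the normalized limit of $I(W_k;\tilde X)-I(W_k;A_V\tilde X)$.
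\item By Fano's inequality,
\[
g(\C^M)\ge\sum_kd_k,\qquad g(\C^M)-g_k(\C^M)=d_k,\qquad g_k(\C^M)-g_k(\ker H_{kj})\le N_k-d_k.
\]
\end{enumerate}

\begin{lemma}\label{lem:max}
Let $g$ have property 1 on the subspaces of a space $\mathcal N$. For all but finitely many $s\in(0,1)$, the function $g(V)-s\dim V$ has a unique maximizer $V(s)$. Moreover, $\int_0^1\dim V(s)\,ds=g(\mathcal N)$.
\end{lemma}
\proof Let $\phi(s)=\sup_V(g(V)-s\dim V)$. Grouping the subspaces by dimension shows that $\phi$ is a maximum of finitely many affine functions. Also $\phi(0)=g(\mathcal N)$ and $\phi(1)=0$. Where $\phi$ is differentiable, there is $\epsilon>0$ such that every subspace within $2\epsilon$ of the supremum has dimension $-\phi'(s)$. If $V$ and $V'$ are within $\epsilon$ of the supremum, then $V+V'$ is within $2\epsilon$ by property 1, and so $V=V'$. Thus exactly one subspace is within $\epsilon$, and it attains the supremum. Integrating $-\phi'$ gives the last claim. \hfill\QED

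\medskip
Let $V(s)$, $V_k(s)$ and $V_{kj}(s)$ be the maximizers for $g$, for $g_k$, and for $g_k$ restricted to the subspaces of $\ker H_{kj}$. To compare them, suppose that $V$ uniquely maximizes $f$, that $V'$ maximizes a supermodular function $f'$, and that $f'-f$ is nondecreasing on the domain of $f$. Then
\[
0\le f(V)-f(V\cap V')\le f'(V)-f'(V\cap V')\le f'(V+V')-f'(V')\le0,
\]
so $V\subseteq V'$. This shows that $V_{kj}(s)\subseteq V_k(s)\subseteq V(s)$, and that all these subspaces decrease with $s$. In particular they are step functions.

Take $s$ uniform on $(0,1)$. Lemma \ref{lem:max} and property 3 give \eqref{eq:a} and \eqref{eq:b}. They also give \eqref{eq:c}, since $\dim H_{kj}V_k(s)\le\dim V_k(s)-\dim V_{kj}(s)$. Genericity was not used. \hfill\QED

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{app:ach}
\subsection{A chain of layers in general position}
We extend each layer by subspaces $U_{kj}$ with $H_{kj}V_k\subseteq U_{kj}\subseteq\C^{N_k}$. Write $v,v_k,u_{kj}$ for the dimensions of $V,V_k,U_{kj}$, and put $m_k=v-v_k$.

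Suppose \eqref{eq:a}--\eqref{eq:c} hold. Replacing $V_k$ by $0$ with a suitable probability makes $\E m_k=d_k$. Taking $U_{kj}$ to be $H_{kj}V_k$ or $\C^{N_k}$ with suitable probabilities then makes $\E u_{kj}=N_k-d_k$. These equations and \eqref{eq:a} define a rational polytope in $d$ and the distribution of the dimensions. Since $\mathcal D$ is closed, it suffices to treat its rational points. We may thus assume that there are layers $\lambda(1),\ldots,\lambda(n)$ and integers $D_k=nd_k$ with
\begin{equation}\label{eq:tot}
\sum_{s=1}^n v(s)\ge\sum_kD_k,\qquad \sum_{s=1}^n m_k(s)=D_k,\qquad \sum_{s=1}^n u_{kj}(s)=nN_k-D_k.
\end{equation}
Genericity enters through the following observation.

\begin{lemma}\label{lem:transfer}
Let $\Phi(\omega)$ be a tuple of matrices whose entries are rational functions of $\omega$ over $\Q$. If $\Phi$ equals the generic channel $(H_{kj})$ at some complex point, then it does so at a point with algebraically independent coordinates.
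\end{lemma}
\proof A polynomial relation over $\Q$ among the entries of $\Phi$ would also hold among those of the channel. So there is none, and $\Phi\mapsto(H_{kj})$ defines an embedding of the field $\Q(\Phi)$ in $\C$. It extends to $\Q(\omega)$, because $\C$ is algebraically closed and has infinite transcendence degree. The image of $\omega$ is the required point. \hfill\QED

\begin{lemma}\label{lem:chain}
The layers in \eqref{eq:tot} can be chosen so that $\lambda(s+1)\subseteq\lambda(s)$ componentwise, and so that each layer has the following properties.
\begin{enumerate}
\item[(i)] For every set $\mathcal S$ of users, the map $V\to\bigoplus_{k\in\mathcal S}V/V_k$ is injective or surjective.
\item[(ii)] $\dim(U_{kj}+H_{kj}V)=\min(N_k,\,u_{kj}+m_k)$ for all $k,j$.
\end{enumerate}
\end{lemma}
\proof We first show that any layer can be replaced by one with the same dimensions that satisfies (i) and (ii). Let $\C^a$ denote the span of the first $a$ coordinate vectors. Choosing bases adapted to the layer, we can write
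\begin{equation}\label{eq:param}
H_{kj}=C_{kj}E_{kj}G_k^{-1}B^{-1},
\end{equation}
where $B,G_k,C_{kj}$ are invertible, $G_k\C^{v_k}\subseteq\C^v$, and $E_{kj}\C^{v_k}\subseteq\C^{u_{kj}}$. By Lemma \ref{lem:transfer} there is such a representation in which all entries not forced to be zero are algebraically independent. For it, set
\[
V=B\C^v,\qquad V_k=BG_k\C^{v_k},\qquad U_{kj}=C_{kj}\C^{u_{kj}}.
\]
The $V_k$ are independent generic subspaces of $V$, which gives (i). The map $\C^M/V_k\to\C^{N_k}/U_{kj}$ induced by $H_{kj}$ is the lower right block of $E_{kj}$. Its entries are independent of $G_k$, so it has maximal rank on $V/V_k$. This gives (ii).

Now let $|\lambda|$ be the sum of all dimensions in a layer. Among the sequences satisfying \eqref{eq:tot}, choose one that minimizes $\sum_s s|\lambda(s)|$, and replace each of its layers as above. It is still a minimizer. The componentwise sum and intersection of two layers are layers. Substituting them for $\lambda(s)$ and $\lambda(s+1)$ preserves \eqref{eq:tot}, and it lowers $\sum_s s|\lambda(s)|$ unless $\lambda(s+1)\subseteq\lambda(s)$. \hfill\QED

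\medskip
Fix such a chain, and let $\lambda(n+1)$ be the zero layer. Define tuples $e$, $b_k$, $a_{kj}$, of lengths $M$, $M$, $N_k$ and with entries in $\{0,\ldots,n\}$, as follows. For $1\le s\le n$, they have exactly $v(s)$, $v_k(s)$ and $u_{kj}(s)$ entries that are at least $s$, respectively.

\subsection{Polynomial matrices}
For a tuple $e$ of nonnegative integers, let $\Pol_e$ be the space of polynomial vectors $x(t)$ with $\deg x_i<e_i$. A polynomial matrix $S$ is \emph{admissible from $e$ to $q$} if $\deg S_{ii'}\le q_i-e_{i'}$, where a negative bound means that the entry is zero. Such a matrix maps $\Pol_e$ to $\Pol_q$, and products of admissible matrices are admissible.

The next lemma is a maximal rank statement for vector bundles on the projective line. Statements of this type are familiar in algebraic geometry, see for example \cite{CHS}. We give an elementary proof of the form that we need.

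\begin{lemma}\label{lem:rank}
For any tuples $e$ and $q$, a generic admissible matrix defines a map $\Pol_e\to\Pol_q$ of rank at least
\[
\mu=\min_{s\ge0}\Big(\sum_{e_i\le s}e_i+\sum_{q_i>s}q_i\Big).
\]
\end{lemma}
\proof It suffices to find one such matrix. We use induction on the number of rows plus columns. With no rows, $\mu=0$. Otherwise let $q_1$ be the smallest entry of $q$, and call column $i$ \emph{small} if $e_i\le q_1$. In the minimum defining $\mu$, only $s=0$ and $s\ge q_1$ matter.

Suppose that columns 1 and 2 are small and $e_1+e_2\le q_1$. Merge them into the single column $x_1+t^{e_1}x_2$, with degree bound $e_1+e_2$. This leaves $\mu$ unchanged, and an admissible matrix for the merged problem gives one for the original problem.

Suppose that columns 1 and 2 are small and $e_1+e_2>q_1$. Let the first output be $x_1+t^{q_1-e_2}x_2$, which has rank $q_1$. On its kernel, $x_2=z$ and $x_1=-t^{q_1-e_2}z$, where $z$ is any polynomial of degree less than $e'=e_1+e_2-q_1$. Row $i>1$ can produce $t^\delta z$ from $x_2$ for $0\le\delta\le q_i-e_2$, and from $x_1$ for $q_1-e_2\le\delta\le q_i-e'$. These ranges cover $0\le\delta\le q_i-e'$. So on the kernel we have the same problem with row 1 deleted and the two columns replaced by one with bound $e'$. Its value of $\mu$ is smaller by exactly $q_1$.

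Finally, suppose that at most one column is small. Let $e'$ be its bound, with $e'=0$ if there is none. Copy this column to the first output, and delete the column and row 1. This contributes rank $e'$. Taking $s=q_1$ shows that $\mu\le e'+\sum_{i>1}q_i$, so the remaining problem has value at least $\mu-e'$. \hfill\QED

\subsection{Independence of the messages}
If $G_k$ is admissible from $b_k$ to $e$ and $\det G_k\ne0$, then $\Pol_e/G_k\Pol_{b_k}$ has dimension $D_k$ by \eqref{eq:tot}. The class of $x$ in this quotient will carry the message of user $k$.

\begin{lemma}\label{lem:indep}
For generic admissible matrices $G_k$ from $b_k$ to $e$, we have $\det G_k\neq0$, and the map $\Pol_e\to\bigoplus_k\Pol_e/G_k\Pol_{b_k}$ is onto.
\end{lemma}
\proof The conclusion says that certain minors do not vanish, so one example over $\C$ suffices.

\smallskip
\noindent{\it Step 1: Reduction to an inequality.}
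For each user $k$, match the entries of $b_k$ with those of $e$ in pairs $(\beta_i,q_i)$ with $\beta_i\le q_i$. This is possible because $v_k(s)\le v(s)$. We suppress $k$ in the notation for the pairs. Choose the matching that minimizes $\sum_i\beta_iq_i$. Then no two pairs satisfy
\begin{equation}\label{eq:cross}
\beta_i<\beta_{i'}\le q_i<q_{i'},
\end{equation}
since exchanging $\beta_i$ and $\beta_{i'}$ would lower the sum. Number the pairs by increasing $\beta_i$, breaking ties by decreasing $q_i$. Note that $m_k(r)=\#\{i:\beta_i<r\le q_i\}$ and $\sum_i(q_i-\beta_i)=D_k$.

Let $S_k$ be a generic admissible matrix from $e$ to $q$, chosen independently for each user. Its determinant is a nonzero constant, so its inverse is admissible by the cofactor formula. With $y=S_kx$, a functional of \emph{class $(k,i)$} on $\Pol_e$ is one of the form
\[
x\mapsto c_1y_1(\tau)+\cdots+c_iy_i(\tau),\qquad c_1,\ldots,c_i,\tau\in\C.
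\]
We claim that one can choose $q_i-\beta_i$ functionals from each class $(k,i)$ so that all of them together are linearly independent.

Rado's theorem \cite{Rado} states that a finite family of sets of vectors has linearly independent representatives if every subfamily spans a space of dimension at least the number of its members. The classes of each user are nested. So it suffices to consider the subfamilies given by $i\le p_k$, for arbitrary $0\le p_k\le M$. The span of such a subfamily has dimension equal to the rank of the matrix formed by the first $p_k$ rows of every $S_k$. By Lemma \ref{lem:rank}, it is therefore enough to show, for $0\le s\le n$, that
\begin{equation}\label{eq:goal}
\sum_k\ell_k\le\sum_{e_i\le s}e_i=\sum_{r=1}^s\big(v(r)-v(s+1)\big),
\end{equation}
where
\[
\ell_k=\sum_{i\le p_k,\ q_i\le s}(q_i-\beta_i)-\sum_{i\le p_k,\ q_i>s}\beta_i.
\]

\noindent{\it Step 2: A bound for each user.}
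We show that there is $\sigma_k\in\{1,\ldots,s+1\}$ with
\begin{equation}\label{eq:ell}
\ell_k\le\sum_{r<\sigma_k}\big(m_k(r)-m_k(\sigma_k)\big).
\end{equation}
Let $\sigma$ be the minimum of $s+1$ and the numbers $\beta_{i'}$ with $i'>p_k$ and $q_{i'}>s$. If $\sigma=0$, every $i\le p_k$ has $\beta_i=0$ and $q_i>s$. Then $\ell_k=0$, and we take $\sigma_k=1$. Otherwise take $\sigma_k=\sigma$. The right side of \eqref{eq:ell} equals
\[
\sum_{q_i<\sigma}(q_i-\beta_i)-\sum_{\beta_i<\sigma\le q_i}\beta_i,
\]
so it suffices to check two implications.
\begin{itemize}
\item If $i\le p_k$ and $q_i\le s$, then $q_i<\sigma$. This is clear if $\sigma=s+1$. If $\sigma=\beta_{i'}$, then $q_i<q_{i'}$, and our numbering gives $\beta_i<\beta_{i'}$. As \eqref{eq:cross} is excluded, $q_i<\beta_{i'}$.
\item If $\beta_i<\sigma\le q_i$, then $q_i>s$ and $i\le p_k$. The first assertion is clear if $\sigma=s+1$. If $\sigma=\beta_{i'}$, excluding \eqref{eq:cross} gives $q_i\ge q_{i'}>s$. The second assertion then follows from the minimality of $\sigma$.
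\end{itemize}

\noindent{\it Step 3: Summing over the users.}
Let $\mathcal N=V(s+1)\cap\bigcap_kV_k(\sigma_k)$.

Suppose that $\mathcal N\ne0$. For $r\le s$, the map $V(r)\to\bigoplus_{k:\sigma_k>r}V(r)/V_k(r)$ has $\mathcal N$ in its kernel, so it is onto by Lemma \ref{lem:chain}(i). Since $V(s+1)\subseteq V(\sigma_k)$ and $V_k(\sigma_k)\subseteq V_k(r)$, the image of $V(s+1)$ in the $k$th summand has dimension at most $m_k(\sigma_k)$. Hence
\[
\sum_{k:\sigma_k>r}\big(m_k(r)-m_k(\sigma_k)\big)\le v(r)-v(s+1).
\]
Summing over $r\le s$ and using \eqref{eq:ell} gives \eqref{eq:goal}.

Suppose that $\mathcal N=0$, and write $r\vee r'=\max(r,r')$. For every $r$, the space $V(r\vee(s+1))$ injects into $\bigoplus_kV(r\vee\sigma_k)/V_k(r\vee\sigma_k)$. Thus
\[
\sum_{r=1}^n v(r\vee(s+1))\le\sum_k\sum_{r=1}^n m_k(r\vee\sigma_k).
\]
Subtract this from $\sum_rv(r)\ge\sum_k\sum_rm_k(r)$, which is part of \eqref{eq:tot}. With \eqref{eq:ell}, we again get \eqref{eq:goal}. The claim of Step 1 is proved.

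\smallskip
\noindent{\it Step 4: The matrices $G_k$.}
After a small perturbation, the chosen functionals have distinct points $\tau$, and those of class $(k,i)$ have $c_i\ne0$. Fix $k$. We build a lower triangular matrix $G'$ whose columns, viewed as vectors $y$, are annihilated by all functionals of user $k$. The $i$th diagonal entry is the product of $t-\tau$ over the points of class $(k,i)$. Moving down a column, each lower entry, in row $i$, is the polynomial of degree less than $q_i-\beta_i$ found by interpolation so that the functionals of class $(k,i)$ vanish.

For $i'\le i$ we have $\deg G'_{ii'}\le q_i-\beta_i\le q_i-\beta_{i'}$. So $G'$ is admissible from $\beta$ to $q$, and $\det G'\neq0$. Put $G_k=S_k^{-1}G'$, with the columns reordered to match $b_k$. The functionals are evaluations at points, so they also annihilate polynomial multiples of the columns. Hence $G_k\Pol_{b_k}$ lies in the common kernel of the $D_k$ functionals of user $k$. Both spaces have codimension $D_k$, so they are equal. The independence of all the functionals now gives the required surjectivity. \hfill\QED

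\subsection{Decodability}
\begin{lemma}\label{lem:dec}
Fix $k$ and $j$. Let $G$ and $E$ be generic admissible matrices from $b_k$ to $e$ and from $b_k$ to $a_{kj}$. There is a square polynomial matrix $A$, over the field generated by their coefficients, such that $\det A\ne0$ and
\begin{enumerate}
\item[(i)] $\widehat H=AEG^{-1}$ is admissible from $e$ to $(n,\ldots,n)$;
\item[(ii)] if $x\in\Pol_e$ and $\widehat Hx=0$, then $x\in G\Pol_{b_k}$.
\end{enumerate}
\end{lemma}
\proof Write $a,b,N$ for $a_{kj},b_k,N_k$, and $c-e$ for the tuple $(c-e_i)_i$. For $c=n$ and $c=n+1$, consider the map on row vectors
\[
\Psi_c:\Pol_{c-e}\oplus\Pol_{c-a}\to\Pol_{c-b},\qquad(\varphi,\psi)\mapsto\varphi G-\psi E.
\]
It is given by a generic admissible matrix. By \eqref{eq:tot}, the domain and target of $\Psi_n$ have equal dimension. We show that $\Psi_n$ is bijective.

Put $w(s)=u_{kj}(s)+m_k(s)$, so that $\sum_sw(s)=nN$. By Lemma \ref{lem:rank}, we need the following for $1\le\sigma\le n$:
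\[
\sum_{e_i\ge\sigma}(n-e_i)+\sum_{a_i\ge\sigma}(n-a_i)-\sum_{b_i\ge\sigma}(n-b_i)
=\sum_{s=\sigma+1}^n\big(w(\sigma)-w(s)\big)\ge0.
\]
By Lemma \ref{lem:chain}, $\min(N,w(s))$ is the dimension of $U_{kj}(s)+H_{kj}V(s)$, and so it is nonincreasing. If $w(\sigma)<N$, every term of the last sum is therefore nonnegative. Otherwise $w(s)\ge N$ for all $s\le\sigma$, and $\sum_{s>\sigma}w(s)\le(n-\sigma)N\le(n-\sigma)w(\sigma)$. So $\Psi_n$ is bijective.

The domain of $\Psi_{n+1}$ exceeds its target in dimension by $N$. Choose $t_0\in\Q$ with $\det G(t_0)\ne0$. If $(\varphi,\psi)\in\ker\Psi_{n+1}$ and $\psi(t_0)=0$, then $\varphi(t_0)=0$. Dividing by $t-t_0$ gives an element of $\ker\Psi_n=0$. So $(\varphi,\psi)\mapsto\psi(t_0)$ is injective on $\ker\Psi_{n+1}$. It follows that this kernel has dimension exactly $N$ and that $\Psi_{n+1}$ is onto. Use a basis of the kernel as the rows of $(\widehat H,A)$. Then $\det A(t_0)\ne0$ and $\widehat HG=AE$, which proves (i).

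Let $x\in\Pol_e$ with $\widehat Hx=0$, and put $z=G^{-1}x$. Then $Ez=0$. For $0\le\delta\le n-b_i$, the $i$th unit row vector times $t^\delta$ equals $\Psi_{n+1}(\varphi,\psi)$ for some $\varphi,\psi$. Hence $t^\delta z_i=\varphi x$ is a polynomial of degree less than $n$. Taking $\delta=0$ and $\delta=n-b_i$ shows that $z\in\Pol_b$. \hfill\QED

\subsection{Coding over the Gaussian channel}
Choose bases of $\C^M$ adapted to the chains $V(s)$ and $V_k(s)$, and bases of $\C^{N_k}$ adapted to the chains $U_{kj}(s)$. They give a representation \eqref{eq:param} in which $G_k$ and $E_{kj}$ are constant admissible matrices from $b_k$ to $e$ and to $a_{kj}$. By Lemma \ref{lem:transfer}, we can therefore write
\[
H_{kj}=C_{kj}E_{kj}(\theta)G_k(\theta)^{-1}B^{-1},
\]
where $\theta$, the entries of $B$ and $C_{kj}$, and all coefficients of the admissible matrices $G_k$ and $E_{kj}$ are algebraically independent. Let $F$ be the field generated by all these numbers except $\theta$. Lemmas \ref{lem:indep} and \ref{lem:dec} hold over $F$.

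By Lemma \ref{lem:indep} there is an $F$-linear encoder $w\mapsto x_w\in\Pol_e$, where $w=(w_1,\ldots,w_K)$, such that $w_k\in F^{D_k}$ is the class of $x_w$ modulo $G_k\Pol_{b_k}$. The transmitter sends $Bx_w(\theta)$. In state $j$, user $k$ multiplies its output by the invertible matrix $A_{kj}(\theta)C_{kj}^{-1}$, with $A_{kj}$ from Lemma \ref{lem:dec}. Without noise it obtains $(\widehat H_{kj}x_w)(\theta)$. Each coordinate of this vector has the form
\begin{equation}\label{eq:coord}
f_0(w)+f_1(w)\theta+\cdots+f_{n-1}(w)\theta^{n-1}
\end{equation}
with $F$-linear forms $f_i$. Since $\theta$ is transcendental over $F$, these coordinates determine $\widehat H_{kj}x_w$. By Lemma \ref{lem:dec}(ii), they determine $w_k$.

It remains to handle the noise. Let $\Gamma_p$ be the additive group generated by all products of at most $p$ coefficients of the forms $f_i$, over all users, states and coordinates. It is free abelian, and its rank $\kappa_p\ge1$ grows at most polynomially in $p$. Given $\epsilon>0$, we can thus fix $p$ with $\kappa_{p+1}\le(1+\epsilon)\kappa_p$. Restrict each symbol of $w$ to the $Q^{\kappa_p}$ combinations of a basis of $\Gamma_p$ with coefficients in $\{1,\ldots,Q\}$. Then $f_i(w)\in\Gamma_{p+1}$. The differences of values of \eqref{eq:coord} lie in a set $\Delta$ of size at most $(cQ)^{n\kappa_{p+1}}$, with $c$ independent of $Q$. Fix $Q\ge2$ so large that
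\[
|\Delta|\le\Lambda:=Q^{(1+2\epsilon)n\kappa_p},
\]
and let $\delta_0>0$ be a lower bound on the moduli of the nonzero elements of $\Delta$.

Let $\xi_1,\ldots,\xi_\ell$ be independent and uniform on the unit disc. For a nonzero string $(\delta_1,\ldots,\delta_\ell)\in\Delta^\ell$, the probability that $|\sum_i\xi_i\delta_i|<\eta$ is at most $\eta^2/\delta_0^2$. By the union bound we can fix the $\xi_i$ so that all these sums have modulus at least $\frac12\delta_0\Lambda^{-\ell/2}$. In one channel use, send $\ell$ symbol vectors $w[1],\ldots,w[\ell]$ as
\[
\ell\,\Lambda^{\ell/2}\sum_{i=1}^\ell\xi_i\,Bx_{w[i]}(\theta).
\]
The power is $O(\ell^4\Lambda^\ell)$. In each receive coordinate, distinct strings of values of \eqref{eq:coord} are at distance at least $\ell\delta_0/2$, while the noise variance does not depend on $\ell$. So user $k$ recovers $w_k[1],\ldots,w_k[\ell]$ unless the noise exceeds $\ell\delta_0/4$ in some coordinate. This event has probability $o(1)$ as $\ell\to\infty$, and it is independent across channel uses.

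An outer code meeting the Gilbert--Varshamov bound then gives vanishing block error probability in every state, at rate $(1-o(1))\ell D_k\kappa_p\log Q$. For each $P$ take the largest $\ell$ allowed by the power constraint, so that $\log P\sim\ell\log\Lambda$. User $k$ achieves
\[
\frac{D_k\kappa_p\log Q}{\log\Lambda}=\frac{d_k}{1+2\epsilon}
\]
DoF. Letting $\epsilon\to0$ completes the proof. \hfill\QED

\section{Proof of Theorem \ref{thm:sym}}\label{app:sym}
If $KJ\le M$, zero forcing gives $K$ DoF, as the formula predicts. Theorem \ref{thm:miso} depends only on the kernels of the $L_k$, so the case $J>M$ is the same as $J=M$. We therefore assume that $J\le M<KJ$. Then $\bigcap_k\ker L_k=0$, and we can define
\[
\gamma^*=\max_{V\ne0}\frac{K\dim V}{\sum_k\dim L_kV}\ \ge\ \frac MJ .
\]
The function $K\dim V-\gamma^*\sum_k\dim L_kV$ is supermodular and nonpositive. So the sum $V_0$ of all maximizers is itself a maximizer. Field automorphisms of $\C$ that permute the $L_k$ preserve $V_0$. Hence $\dim L_kV_0$ has the same value $m\ge1$ for all $k$, and $v:=\dim V_0=\gamma^*m$.

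\medskip
\noindent{\it The total DoF in terms of $\gamma^*$.}
The region is convex and symmetric, so we may take $d_1=\cdots=d_K=d$. By \eqref{eq:miso},
\[
Kd\le M(1-d)+\frac{\gamma^*}K\sum_k\int_{1-d}^1\dim L_kV(s)\,ds\le M(1-d)+\gamma^*d.
\]
Thus $d\le M/(M+K-\gamma^*)$, a number that is at most one because $\gamma^*\le K$. Equality is achieved by taking $V(s)=\C^M$ on $(0,1-d]$, then $V_0$ on an interval of length $d/m$, and then $0$. It remains to show that $\gamma^*=\gamma$.

\medskip
\noindent{\it Balanced ratios.}
Call $x$ \emph{balanced} if there are a nonzero space $V$ and surjections $\pi_k:V\to Y_k$, $1\le k\le K$, such that
\[
K\dim U\le x\sum_k\dim\pi_kU\qquad\text{for all }U\subseteq V,
\]
with equality for $U=V$. Restricting the $L_k$ to $V_0$ shows that $\gamma^*$ is balanced. The kernels of the $\pi_k$ have zero intersection, so balanced numbers lie in $[1,K]$. We use two classical reflections, as in \cite{KRS}.

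First, if $x>1$ is balanced, then so is $x/(x-1)$. Use the restriction maps from the dual of $V$ to the duals of the spaces $\ker\pi_k$. The images of an annihilator $U^\perp$ have total dimension
\[
\sum_k\big(\dim\ker\pi_k-\dim(U\cap\ker\pi_k)\big)\ge K(1-1/x)\dim U^\perp,
\]
with equality for $U=0$.

Second, if $x<K$ is balanced, then so is $K-x$. Embed $V$ in $Y=\bigoplus_kY_k$, so that $\dim V=\frac xK\dim Y$, and use the annihilator $V^\perp$ with its coordinate projections. Let $U'\subseteq V^\perp$ have projections $Z_k$, of total dimension $z$. Put $U=V\cap\bigoplus_kZ_k^\perp$. Then $\dim U\le\frac xK(\dim Y-z)$, and
\[
\dim U'\le\dim\Big(V^\perp\cap\bigoplus_kZ_k\Big)=z-\dim V+\dim U\le\Big(1-\frac xK\Big)z.
\]
For $U'=V^\perp$ this forces $z=\dim Y$. So the projections are onto, and equality holds.

Let $\chi(x)=K-K/x$. Then $\chi(\rho_{i+1})=\rho_i$ and $\chi(K-\rho_i)=K-\rho_{i+1}$. The gaps of $\Sigma_K$ in $[0,K]$ are the intervals $(\rho_i,\rho_{i+1})$ and their mirror images under $x\mapsto K-x$. No balanced number lies in $(\rho_0,\rho_1)=(0,1)$. None lies in $(\rho_1,\rho_2)$, since there $x/(x-1)>K$. For $i\ge2$, the two reflections compose to
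\[
x\mapsto K-\frac x{x-1}=\chi(\chi(x)),
\]
which maps $(\rho_i,\rho_{i+1})$ to $(\rho_{i-2},\rho_{i-1})$. By induction none of these gaps contains a balanced number. By the second reflection, neither do their mirror images. Hence $\gamma^*\in\Sigma_K$.

\medskip
\noindent{\it Identification of $\gamma^*$.}
If $\gamma^*=M/J$, we are done. Otherwise $v/m>M/J$, which implies $m<J$ and $(M-v)/(J-m)<M/J$. For a fixed subspace $V$ of dimension $v$, the conditions $\dim L_kV\le m$ for all $k$ have codimension $K(v-m)(J-m)$ in the space of channels. Such subspaces form a family of dimension $v(M-v)$, and a generic channel admits one. Therefore $v(M-v)\ge K(v-m)(J-m)$, and
\[
\chi(\gamma^*)=\frac{K(v-m)}v\le\frac{M-v}{J-m}<\frac MJ<\gamma^*.
\]
The inequality $\chi(\gamma^*)<\gamma^*$ means that $(\gamma^*)^2>K(\gamma^*-1)$. So $\gamma^*$ is one of the numbers $\rho_i$ or $K-\rho_i$, and $(\chi(\gamma^*),\gamma^*)$ is a gap of $\Sigma_K$. This gap contains $M/J$. Hence $\gamma^*$ is the least element of $\Sigma_K$ that is at least $M/J$. \hfill\QED

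\end{document}
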